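# Exact Equilibria of Self-Regulating Agents Playing Arbitrary 2×2 Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a model proposed by Fort, each agent cooperates with some probability and revises it whenever a game pays less than the agent would expect from playing against itself. The equilibrium cooperation level was known from simulations of particular games. We determine it for every payoff matrix. Explicit linear inequalities decide whether a population of any size ends in full defection or full cooperation. In all other cases the large-population dynamics has exactly one nondegenerate stationary state, given by elementary functions. We prove that this state is globally attracting for the standard social dilemmas and for further classes of games, which settles all 24 permutations of the canonical payoffs. Prisoner's Dilemmas were reported to give only the levels 0 and 1/2. They give exactly 0 and the interval $(0.412\ldots,\,1/2]$.

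*Keywords:* adaptive agents, aspiration learning, mean-field dynamics

## I. INTRODUCTION

Symmetric games with two actions are the simplest setting in which to ask how selfish individuals come to cooperate [1]. Each player either cooperates (C) or defects (D). A cooperator earns $R$ against C and $S$ against D, while a defector earns $T$ against C and $P$ against D. We write $M^{RSTP}$ for the payoff matrix. The ordering $T>R>P>S$ is the *Prisoner's Dilemma* (PD), with canonical example $M^{3051}$.

Fort [2] showed by simulation that agents without memory can sustain cooperation in such games by adjusting a probability of playing C. He found seven cooperation levels among the 24 permutations of the canonical payoffs. He also argued that a PD always gives 0 or 1/2, and proposed rules for how the level responds to the payoffs. Fort and Viola [3] obtained five possible levels for a variant with a different measure of success and update. They relied on simulation when an agent's satisfaction with a payoff depends on its own probability. Later analyses of aspiration dynamics, such as [4,5], concern agents who switch between pure actions.

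If the rest of the population is frozen, one agent of Fort's model follows a time change of the Diaconis–Freedman chain [6]. Its stationary density is known [7,8], and its absorption at the endpoints was classified for Hölder continuous weights in [9]. These results do not address the feedback from the population, which could produce several equilibria or prevent convergence.

Here we treat the interacting model. First, we find the equilibrium of every game and prove that it is unique (Theorem 1). Second, we prove that it is reached in a class of games containing the social dilemmas and the 24 permutations (Theorems 1 and 2). Third, we use the solution to correct the PD dichotomy and two of the response rules of [2]. For the remaining games we identify the only possible limit, but do not exclude persistent oscillations.

## II. A MASTER EQUATION FOR THE PROBABILITIES OF COOPERATION

There are $N\ge2$ agents with probabilities $p_k\in(0,1)$. An agent with probability $p$ expects to earn
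$$\epsilon(p)=Rp^2+(S+T)p(1-p)+P(1-p)^2 .$$
Each step consists of three operations.

1. *Selection.* A pair of agents is chosen uniformly at random.
2. *Play.* Each draws an independent uniform number $U\in(0,1)$, and plays C if $U<p$ and D otherwise.
3. *Update.* A player whose payoff is below $\epsilon(p)$ replaces $p$ by $U$.

This is the rule of [2]: a dissatisfied cooperator moves uniformly into $(0,p)$, and a dissatisfied defector into $(p,1)$. (Step 4 of [2] lists these intervals in reverse order. We follow the direction stated in its text and examples.)

We assume that the payoffs are not all equal. Then $\epsilon$ exceeds the lowest payoff throughout $(0,1)$. Let $\chi_X(p)$ be the indicator of $\epsilon(p)>X$. The four indicators have finitely many discontinuities, or *breakpoints*. We assume that the initial distribution puts no mass on them.

Each step takes time $2/N$. Let $F(x,t)$ be the fraction of agents with $p\le x$, and put
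$$G=1-F,\qquad m=\int_0^1G\,dx,\qquad \eta=1-m,\qquad z=m/\eta .$$
Thus $m$ is the average probability of cooperation. In a large population, an agent at $p$ jumps to lower points with rate density $a(p)$ and to higher points with rate density $b(p)$, where
$$a=m\chi_R+\eta\chi_S,\qquad b=m\chi_T+\eta\chi_P .$$
Counting the jumps across $x$ gives
$$\partial_tF(x)=x\int_x^1a\,dF-(1-x)\int_0^xb\,dF. \tag{1}$$
The integrals are finite sums of increments of $F$. Picard iteration in $m(\cdot)$ gives a unique solution, which is the law of a tagged agent with these rates.

The passage to (1) is justified in the usual way [10].

**Lemma 1.** *Let $m_N$ be the average of the $N$ agents, and start (1) from their empirical distribution. For $t_0,\zeta>0$ there are $c,C>0$, independent of the initial state, such that*
$$\Pr\Big(\sup_{t\le t_0}|m_N-m|>\zeta\Big)\le Ce^{-cN}.$$

*Proof.* One step changes the empirical $F(x)$ by at most $2/N$. The conditional mean of the change is $2/N$ times the right side of (1), up to $O(N^{-2})$. Let $Y_x$ be the maximal modulus of the martingale remainder up to $t_0$. Azuma's maximal inequality gives $E\exp(c'NY_x^2)\le2$, uniformly in $x$.

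Let $\nu$ be the normalized sum of Lebesgue measure and unit masses at the breakpoints. By Jensen's inequality, $\int Y_x\,d\nu$ obeys the same bound. The right side of (1) is Lipschitz in $L^1(\nu)$, so Gronwall's lemma finishes the proof. ∎

The model has the *mirror symmetry* $p\to1-p$, $M^{RSTP}\to M^{PTSR}$ [2], so we may take $R\ge P$ when convenient. The estimate then has one of three shapes.

- **A** ($2P\le S+T\le2R$, $R>P$). Here $\epsilon$ increases. We have $\chi_R=0$, $\chi_P=1$, $\chi_S=1_{(s,1)}$ and $\chi_T=1_{(\tau,1)}$, with $s,\tau\in[0,1]$.
- **B** ($S+T>2R$). Here $\epsilon$ is concave and lies below $\max(S,T)$. We have $\chi_P=1$ and $\chi_R=1_{(r,1)}$, with $r=(R-P)/(S+T-R-P)$.
- **C** ($S+T<2P$). Here $\epsilon$ is convex and lies above $\min(S,T)$. We have $\chi_R=0$ and $\chi_P=1_{(q,1)}$, with $q\in(0,1]$.

The remaining case of constant $\epsilon$ falls under Theorem 1(a).

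## III. RESULTS

The games divide into three groups according to the conditions
$$T\ge P\ \text{ and }\ \big[\,S+T<2P,\ \text{ or }\ S+T=2P\text{ with }R\le P\,\big], \tag{2}$$
$$S\ge R\ \text{ and }\ \big[\,S+T<2R,\ \text{ or }\ S+T=2R\text{ with }P\le R\,\big]. \tag{3}$$
Since $\epsilon-P=p[(S+T-2P)(1-p)+(R-P)p]$, condition (2) says that $b$ vanishes near 0. Likewise, (3) says that $a$ vanishes near 1. Together they would force all payoffs to be equal.

Call a game *regular* if neither holds. For a regular game and fixed $m\in(0,1)$, the function $\lambda(x)=xa(x)+(1-x)b(x)$ is bounded away from zero. On the $i$th interval between breakpoints, define
$$f_m(x)=c_i/\lambda(x)^2. \tag{4}$$
The constants $c_i$ are fixed by requiring that $\lambda f_m$ be continuous and that $\int f_m=1$. Let $F_m=1-G_m$ be the corresponding distribution function. Its mean $\Phi(m)=\int_0^1G_m\,dx$ involves only rational functions and logarithms.

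**Theorem 1.**

*(a) Under (2), every $p_k$ tends to 0 almost surely for every $N\ge2$, and $m(t)\to0$ in (1). Under (3), the same holds with limit 1.*

*(b) For a regular game, the equation $\Phi(m)=m$ has exactly one root $m^*\in(0,1)$, and $\Phi(m)-m$ has the sign of $m^*-m$. The only stationary distribution of (1) on $(0,1)$ is $f_{m^*}$. Every solution for which $m(t)$ converges tends to this distribution.*

### *Absorption*

*Proof of Theorem 1(a).* Assume (2). Choose $\delta$ so that $b=0$ on $(0,\delta)$ and one of $\chi_R,\chi_S$ equals 1 on $(1-\delta,1)$. We use the conditional Borel–Cantelli lemma repeatedly.

For each agent $j$, the sum of $p_j$ over all steps diverges. Otherwise $j$ would play C finitely often, so $p_j$ would eventually be nondecreasing and the sum would diverge after all. The sum of $1-p_j$ diverges in the same way.

Consequently no agent can rest forever at a point, since it would eventually receive the lowest payoff and move. Each agent also moves down infinitely often. Otherwise its upward moves would bring it permanently into $(1-\delta,1)$, where the probabilities of a downward move have a divergent sum.

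Each downward move lands in $(0,y)$ with probability at least $y$. For $y\le\delta$ this interval is never left. Hence $p_k\to0$.

In (1) we have $\partial_tG\ge-xG$, so $\int_0^\infty m\,dt\ge\int_0^1G(x,0)\,dx/x=\infty$. Similarly $\int_0^\infty\eta\,dt=\infty$. The argument above therefore applies to the tagged agent. Condition (3) follows by symmetry. ∎

### *Uniqueness of the cooperative state*

Fix a regular game. Choose $\delta\le1/4$ with $b\ge\min(m,\eta)$ on $(0,\delta)$ and $a\ge\min(m,\eta)$ on $(1-\delta,1)$.

Formula (4) is a time-changed form of the density in [7,8], and it can be checked directly. The function $h=\lambda f_m$ satisfies $h'=(b-a)f_m$, whence
$$xh=\int_0^xbf_m,\qquad(1-x)h=\int_x^1af_m. \tag{5}$$
So $f_m$ is stationary for the rates frozen at $m$.

Any agent can reach $(0,\delta)$ in two jumps, and from there it jumps to $(1-\delta,1)$ with density bounded below. This gives Doeblin's condition, uniformly for $m$ in compact subsets of $(0,1)$. Hence $f_m$ is the only frozen stationary law, and it attracts the tagged agent whenever $m(t)\to m$.

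The key point is that the odds of lying above any level grow no faster than the odds $z$ of meeting a cooperator.

**Lemma 2.** *For every regular game and every $x\in(0,1)$, the ratio $G_m(x)/[zF_m(x)]$ is nonincreasing in $m$.*

*Proof.* The claim is mirror invariant. Write $u=x/(1-x)$.

*Step 1: one rate is constant in $x$.* Let $a\in\{m,\eta,1\}$ be constant, with $\chi_T,\chi_P$ arbitrary and $b>0$ near 0. Put $w=b/a$, viewed as a function of $u$, and $w_0=m/a$. From (5),
$$G_m=\exp\Big(-\int_0^u\frac{dv}{v+w(v)}\Big).$$
For each of the three values of $a$ one checks that $z\partial_zw\le w_0\chi_T\le w$. Define
$$E(u)=\exp\Big(-\int_0^u\frac{\chi_T\,dv}{v+w}\Big).$$
Then $E\ge G_m$ and $E(u)\ge w_0/(u+w_0)$. Therefore
$$z\partial_z\ln G_m\le\int_0^u\frac{w_0\chi_T\,dv}{(v+w_0)(v+w)}\le\int_0^u\frac{E\chi_T\,dv}{v+w}=1-E(u)\le F_m .$$
This says that $z\partial_z\ln(G_m/F_m)\le1$. Constant $b$ follows by symmetry.

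*Step 2: separated breakpoints.* Suppose that $b$ is constant on $(0,x_0)$ and $a$ is constant on $(x_0,1)$. Stationarity at $x_0$ determines $F_m(x_0)$. The equations for $x>x_0$ then determine $F_m$ there, interval by interval, without using $a$ below $x_0$. On $[x_0,1]$ we may thus extend $a$ as a constant and apply Step 1. On $[0,x_0]$ we extend $b$ instead.

*Step 3: the remaining games.* Take $R\ge P$. Steps 1 and 2 cover:

- shape A if $s\le\tau$ or $\tau=0$;
- shape B if $S\le T$ or $T\le P$ (constant $b$), or if $T\ge R$ (take $x_0=r$);
- shape C if $S\le T$ (constant $a$), or if $T<S\le P$ (take $x_0=q$).

Every other regular game has two breakpoints, with odds $u_1<u_2$. On the three intervals, $(a,b)$ equals $(0,\beta)$, $(0,1)$ and $(\alpha,1)$. Put $c=1/\alpha$ and $k=1/\beta-1$. For shapes A, B and C respectively,
$$(c,k)=(1+z,\ z),\qquad(1+1/z,\ z),\qquad(1+z,\ 1/z).$$
Integrating (4) gives
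$$\frac{F_m}{G_m}=\begin{cases}\dfrac{u+k\min(u,u_1)}{c+u_2-u+k(u_1-u)_+},&u\le u_2,\\[3mm] \dfrac uc+\dfrac{ku_1(c+u)}{c(c+u_2)},&u\ge u_2.\end{cases} \tag{6}$$

Let $u\le u_2$. In A and B, the numerator increases with $z$, and the denominator divided by $z$ decreases. In C,
$$\frac{G_m}{zF_m}=\frac{z+1+u_2-u+(u_1-u)_+/z}{u\,[z+\min(1,u_1/u)]},$$
which is nonincreasing because $1+u_2-u\ge1$.

Let $u\ge u_2$. In A, each of $z/c$, $z/(c+u_2)$ and $c+u$ increases, so $zF_m/G_m$ does. In B, both $k$ and $1/c$ increase, and $(c+u)/(c+u_2)$ is nondecreasing. In C,
$$\frac{zF_m}{G_m}=u-\frac{u(1-u_1/u_2)}{c}-\frac{u_1(u/u_2-1)}{c+u_2},$$
which increases with $c=1+z$. ∎

We also need to know that the dynamics stays away from the endpoints.

**Lemma 3.** *For a regular game and $\gamma>0$ there is $\gamma'>0$ such that $m(0)\in[\gamma,1-\gamma]$ implies $m(t)\in[\gamma',1-\gamma']$ for all $t\ge0$.*

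*Proof.* Shrink $\delta$ below $\gamma/2$. Put $\rho=\delta e^{-4}$ and $Q=\int_\rho^\delta G\,dx/x$. Since $m\le x+G(x)$, we have $Q(0)\ge2\gamma$.

If $Q\le1/4$, then $G(e\rho)\le1/4$ and $m\le1/2$. Equation (1) then gives
$$\dot Q\ge m\int_{e\rho}^\delta(1-x)F\,\frac{dx}x-m\ge m\Big(\frac{27}{16}-1\Big)>0 .$$
Thus $m\ge\rho Q\ge\rho\min(2\gamma,1/4)$ at all times. The upper bound is symmetric. ∎

*Proof of Theorem 1(b).* For $x\le\delta$ and $m\le1/2$, stationarity gives $xG_m\ge(1-x)mF_m$. Hence
$$\frac{\Phi(m)}m\ge\int_0^\delta\frac{1-x}{x+m}\,dx\to\infty\qquad(m\to0).$$
So $\Phi(m)>m$ near 0, and by symmetry $\Phi(m)<m$ near 1. Since $\Phi$ is continuous, a root exists.

For $m_1<m_2$, let $\Theta:[0,1]\to[0,1]$ multiply odds by $z_2/z_1>1$. This map is increasing and strictly concave, and $\Theta(m_1)=m_2$. Lemma 2 gives $G_{m_2}\le\Theta(G_{m_1})$. As $G_{m_1}$ is not constant, Jensen's inequality yields $\Phi(m_2)<\Theta(\Phi(m_1))$. Thus $\Phi(m_1)\le m_1$ implies $\Phi(m_2)<m_2$. This proves uniqueness and the sign statement.

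If $m(t)$ converges, its limit lies in $(0,1)$ by Lemma 3. The distribution then tends to the corresponding frozen law, so the limit solves $\Phi(m)=m$. ∎

### *Convergence to equilibrium*

For shape A with $\tau<s<1$, define
$$\kappa=2-s+\tau+(1-\tau)\ln(1-\tau)-\frac{(1-\tau)(1-s)}{s-\tau}\ln\frac{1-\tau}{1-s},$$
$$\Psi(y)=\int_0^s\frac{x(1-s)}{1-x}\,dx+\int_s^1\frac{x\,dx}{1-x+yx}.$$

**Theorem 2.** *Suppose that a regular game, or its mirror image, satisfies one of the following:*

*(i) $\min(R,T)\ge\max(S,P)$;*

*(ii) neither $S$ nor $T$ lies strictly between $\min\epsilon$ and $\max\epsilon$;*

*(iii) $R>S>T$, $S+T\ge2P$ and $\Psi(\kappa/4)>1$.*

*Then every solution of (1) tends to $f_{m^*}$. Moreover, for $\gamma,\zeta>0$ there are $t_0,c,C>0$ such that, whenever $m_N(0)\in[\gamma,1-\gamma]$,*
$$\Pr\big(|m_N(t)-m^*|\le\zeta\ \text{ for all }t_0\le t\le e^{cN}\big)\ge1-Ce^{-cN}.$$

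Class (i) contains the four standard social dilemmas [11]: PD, chicken, stag hunt and by-product mutualism.

*Proof.* Call a solution *eternal* if it is defined for all real $t$ and $m$ stays in a compact subset of $(0,1)$. It suffices to show that $m\equiv m^*$ on every eternal solution.

Indeed, $F$ is monotone in $x$ and Lipschitz in $t$. By Helly's theorem and Lemma 3, solutions with $m(0)\in[\gamma,1-\gamma]$, shifted by times tending to infinity, have a subsequence converging to an eternal solution. So $m(t)\to m^*$ uniformly over these initial data, and Theorem 1(b) gives convergence of the distribution. For finite $N$, reduce $\gamma$ and $\zeta$ until $m^*\pm\zeta\in[\gamma,1-\gamma]$. Then apply Lemma 1 on the windows $[jt_0,(j+2)t_0]$ and take a union bound.

Now fix an eternal solution. Subscripts $\pm$ denote supremum and infimum over time, and $\operatorname{osc}$ denotes their difference. We often use the following *relaxation principle*: a bounded solution on $\mathbb R$ of $y'=\mu(t)[y_0(t)-y]$, with $\inf\mu>0$, is a weighted average of past values of $y_0$.

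By the list of shapes, the regular games in (i) and (ii) with $R\ge P$ fall into Cases 1–3 below. Class (iii) is Case 4.

*Case 1: shape A with $s\le\tau$.* Divide the rates by $\eta$, which only changes the clock. On $[s,\tau]$ we get $F'=x-F$, so $F=x$. For $x<s$ it follows that $F=x(1-s)/(1-x)$. For $x>\tau$,
$$F'=x-F-z(1-x)(F-\tau).$$
So $F(x)$ relaxes towards $F_m(x)$, which is nonincreasing in $m$. Hence $m_+\le\Phi(m_+)$ and $m_-\ge\Phi(m_-)$. Theorem 1(b) gives $m_+\le m^*\le m_-$. For later use we record
$$\Phi(m)=\frac12+\int_0^s\frac{x(s-x)}{1-x}\,dx+\int_\tau^1\frac{z(1-x)(x-\tau)}{1+z(1-x)}\,dx. \tag{7}$$

*Case 2: shape C with $\chi_S=\chi_T=1$.* With the same clock, $F'=xG-z(1-x)F$ for $x\le q$, and
$$F'=xG-(1-x)[(1+z)F-F(q)]\qquad(x>q).$$
The relaxation targets decrease with $z$ and are nondecreasing in $F(q)$. Thus $F_{m_+}\le F\le F_{m_-}$, and we conclude as in Case 1.

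*Case 3: shape B.* In (i) and (ii), $b$ is constant in $x$. After dividing the rates by it,
$$b=1,\qquad a=w1_{(r,1)}+\sigma1_{(s,1)},$$
where $w$ is $z$ or $m$, $\sigma\in\{0,1\}$ and $s\le r$. Set $s=r$ if $\sigma=0$. The feedback is now negative, and we use a passivity argument in the manner of Zames and Falb [12].

Stars denote equilibrium values. Put $v=w-w^*$ and $\Delta_x=F(x)-F^*(x)$. We construct functions $V_x$, bounded uniformly in $x$ and time, such that
$$v\Delta_x\ge V_x'. \tag{8}$$

For $x\ge r$, with $\lambda=x(w+\sigma)+1-x$, equation (1) reads
$$\Delta_x'=xvG^*(x)-\lambda\Delta_x=xvG(x)-\lambda^*\Delta_x. \tag{9}$$
The first form gives $|\Delta_x|\le CxG^*(x)$, and it gives (8) with $V_x=\Delta_x^2/[2xG^*(x)]$.

For $0<x\le r$, put $\varphi_x=F(x)/x$. All $x\in[s,r]$ obey the same equation $\varphi_x'=wG(r)+1-\varphi_x$, so $\varphi_x=\varphi_r$ there. For $x<s$,
$$(\varphi_s-\varphi_x)'=(s-x)\varphi_s-(1-x)(\varphi_s-\varphi_x).$$
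Writing $\Delta=\Delta_r$, we conclude that
$$\Delta_x=\frac xr\big[(1-\theta)\Delta+\theta(\Delta-y)\big],\qquad\theta=\frac{(s-x)_+}{1-x}\in[0,1),$$
where $y$ is the bounded solution of $y'=(1-x)(\Delta-y)$.

The term $v\Delta$ was handled above, so consider $v(\Delta-y)$. The second form of (9) gives $rv=\ell(\Delta)'+\psi(\Delta)$, where
$$\ell(\Delta)=-\ln\Big(1-\frac\Delta{G^*(r)}\Big),\qquad\psi(\Delta)=\frac{\lambda^*\Delta}{G^*(r)-\Delta}.$$
Both functions are increasing. They are bounded on the ranges of $\Delta$ and $y$, because relaxation keeps $G(r)$ away from zero. Since $y'$ has the sign of $\Delta-y$,
$$rv(\Delta-y)\ge\Delta\,\ell(\Delta)'-\big(y\,\ell(\Delta)\big)'+\Big(\ell(y)+\frac{\psi(y)}{1-x}\Big)y' .$$
The right side is the time derivative of a bounded function of $(\Delta,y)$ that vanishes at $(0,0)$. This proves (8).

Integrating (8) over $x$, with $V=\int_0^1V_x\,dx$, gives
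$$V'\le-(w-w^*)(m-m^*)\le-\text{const}\cdot v^2 .$$
So $v$ is square integrable. Being Lipschitz, it tends to zero as $t\to\pm\infty$. By relaxation, so do $\Delta_x$, $y$ and hence $V$. Since $V$ is nonincreasing, it is constant, and $v\equiv0$.

*Case 4: class (iii).* We use the original clock. Here $a=\eta1_{(s,1)}$ and $\eta\le b\le1$, so relaxation gives $G(s)\ge1-s$. It then gives
$$F(x)\ge\frac{\eta_-x(1-s)}{1-x}\quad(x<s),\qquad F(x)\ge\frac{\eta_-x}{1-x+\eta_-x}\quad(x\ge s).$$
Integration yields $\Psi(\eta_-)\le1$. As $\Psi$ is decreasing, $\eta_->\kappa/4$.

Put $K_x=F(x)-F(\tau)$ and $H=1-K_s$. Equation (1) becomes
$$\begin{aligned}
\dot F(\tau)&=\eta[\tau H-F(\tau)],\\
\dot K_x&=\eta[(x-\tau)H-(1-x)K_x],&&x\le\tau,\\
\dot K_x&=\eta(x-\tau)H-(1-x)K_x,&&\tau\le x\le s,\\
\dot K_x&=\eta[x(1-K_x)-\tau H]-(1-x)K_x,&&x\ge s.
\end{aligned}$$

For $x\ge s$, relaxation (applied first at $x=s$) places $K_x$ between its frozen equilibrium values at $\eta_-$ and $\eta_+$. At frozen $\eta$, the odds of $K_s$ are $\eta(s-\tau)/(1-s)$, and those of $K_x$ are $\eta(x-\tau H)/(1-x+\eta\tau H)$. The derivative of the logarithm of the latter with respect to $\ln\eta$ is
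$$1+\frac{\tau H(1-H)}{x-\tau H}-\frac{\eta\tau H^2}{1-x+\eta\tau H}.$$
This equals 1 at $x=s$ and is nonincreasing in $x$. Hence the frozen values satisfy $\eta\,\partial_\eta K_x\le K_x(1-K_x)\le1/4$. It follows that
$$\operatorname{osc}K_x\le\Omega:=\frac{\operatorname{osc}\eta}{4\eta_-}\qquad(x\ge s).$$

In particular $\operatorname{osc}H\le\Omega$. The first two equations then give $\operatorname{osc}F(\tau)\le\tau\Omega$, and $\operatorname{osc}K_x\le\Omega(\tau-x)/(1-x)$ for $x\le\tau$.

For $\tau<x<s$, put $j=(x-\tau)/(s-\tau)$ and $\xi=jK_s-K_x$. Then $\dot\xi=j(s-x)K_s-(1-x)\xi$, so $\operatorname{osc}K_x\le j[1+(s-x)/(1-x)]\Omega$.

Since $\eta=F(\tau)+\int_0^1K_x\,dx$, these bounds add up to
$$\operatorname{osc}\eta\le\Omega\Big[\tau+\int_0^\tau\frac{\tau-x}{1-x}\,dx+\int_\tau^sj\Big(1+\frac{s-x}{1-x}\Big)dx+1-s\Big]=\frac{\kappa}{4\eta_-}\operatorname{osc}\eta .$$
The last factor $\kappa/(4\eta_-)$ is below 1, so all oscillations vanish. The solution is stationary, and $m\equiv m^*$. ∎

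### *The 24 canonical permutations*

By symmetry, it is enough to list the twelve matrices with $R>P$.

| Payoffs $RSTP$ | Convergence from | Limit of $m$ |
|---|---|---|
| 3501, 3510 | Theorem 1(a) | $1$ |
| 3051 | Theorem 2(i) | $1/2$ |
| 3150, 5031, 5130 | Theorem 2(i) | $>1/2$ |
| 5013, 5103, 1350, 1530 | Theorem 2(ii) | $>1/2$ |
| 5301 | Theorem 2(iii) | $\simeq0.72$ |
| 5310 | Theorem 2(iii) | $\simeq0.62$ |

For $M^{5301}$ we have $\tau=0$ and $s=2/3$, so $\kappa\simeq0.784<0.8$ and $\Psi(0.2)\simeq1.05$. For $M^{5310}$ we have $\tau=\sqrt5-2$ and $s=\sqrt7-2$, so $\kappa\simeq0.877<0.88$ and $\Psi(0.22)\simeq1.02$. Condition (iii) therefore holds for both. Their limits follow from (6) and agree with the simulations of [2].

The inequality in the third row follows from (7). In the fourth row, $F_{1/2}(x)=x$ on one side of the single breakpoint and $F_{1/2}(x)<x$ on the other, so $\Phi(1/2)>1/2$. Thus only two of the sixteen matrices assigned the level 0.5 in [2] attain it exactly. The deviations can be small: (7) gives about 0.501 for $M^{3150}$.

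### *Dependence on the payoffs*

**Corollary.** *For $T>R>P>S$, the limiting cooperation level in (1) is 0 if $S+T<2P$, and 1/2 if $2P\le S+T\le2R$. If $S+T>2R$, it is the unique root in $(0,1)$ of*
$$m=\frac r2\Big(1+\frac{1-r}{1+zr}\Big)+\frac{1+z}{z^2}\ln\frac{1+z}{1+zr}-\frac{1-r}z. \tag{10}$$
*The levels attained by Prisoner's Dilemmas form exactly the set $\{0\}\cup(m_0,1/2]$, where $m_0=0.412\ldots$ is the root in $(0,1)$ of*
$$m^3+m(1-m)+(1-m)\ln(1-m)=0 .$$

*Proof.* The first case is Theorem 1(a). In the other two, convergence follows from Theorem 2(i). The second value is (7) with $s=0$ and $\tau=1$.

In the third case, the equations of Case 3 give $G_m(x)=(1-x)/(1+zx)$ on $[r,1]$. On $[0,r]$, this strictly convex curve is replaced by its chord. Integration gives (10).

Lengthening the chord strictly raises $\Phi$. By Theorem 1(b), $m^*$ is then continuous and strictly increasing in $r$. Every $r\in(0,1)$ occurs for some PD. The limits $r\to0$ and $r\to1$ give $m_0$ and $1/2$. ∎

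For example, $(R,S,T,P)=(3,0,10,1)$ has $r=1/3$ and level $\simeq0.42$, where the criterion of [2] predicts $1/2$.

For $P>T>S>R$, it was proposed in [2] that raising $P$ or lowering $R$ increases cooperation. Neither rule holds throughout this family. To see this, pass to the mirror family $R>S>T>P$ and consider its boundary $S=T$. There $s=\tau$ and
$$\Big(\frac s{1-s}\Big)^2=\frac{S-P}{R-S}.$$
Varying $R$ alone, or $P$ alone, therefore sweeps $s$ monotonically over $(0,1)$. Formula (7) gives three facts:

- As $s\to0$, $\Phi(2/3)\to(6-3\ln3)/4>2/3$, so $m^*>2/3$.
- At $s=1/2$, $\Phi(3/5)\le1/2+7/96<3/5$, so $m^*<3/5$.
- As $s\to1$, $m^*\to1$.

Hence $m^*$ is monotone in neither payoff. Since $\Phi$ is continuous in $(s,\tau)$, the same is true when $T$ is slightly below $S$.

## IV. CONCLUSIONS

The equilibrium of Fort's model is now determined for every game. Conditions (2) and (3) are necessary and sufficient for the large-population dynamics to end in full defection and full cooperation, respectively. Every other game has a single nondegenerate stationary state, even a coordination game with two strict Nash equilibria. The reason is Lemma 2: the odds that an agent cooperates respond less than proportionally to the odds that its partners do.

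Two questions remain open. For regular games outside Theorem 2, we have shown that $m^*$ is the only possible limit, but not that a limit always exists. For regular games at fixed $N$, our estimate covers times up to $e^{cN}$ and does not describe the limit $t\to\infty$.
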